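\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\wt}{\widetilde}
\newcommand{\Ehr}{\operatorname{Ehr}}

\begin{document}

\title{Triangulations and $h$-polynomials via simultaneous reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reduction tree of a graph $G$ dissects the flow polytope $\F_{\wt G}$ into simplices. M\'esz\'aros proved that for a certain family of reduction orders the dissection is a regular flag triangulation. She deduced that reduced forms in the subdivision algebra specialize to shifted $h$-polynomials. We give short, self-contained proofs of both theorems, which use neither coherent routes nor the theorem of Danilov, Karzanov and Koshevoy. The first proof applies whenever the reductions are chosen according to a fixed order of priority. The second is independent of the first.
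\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

It is often easier to cut a polytope into simplices than to explain why the simplices fit together. If the cutting is recursive, the two sides of an early cut are subdivided separately, and they need not agree on their common wall. For flow polytopes this difficulty can be avoided by making each cut in all the pieces at once.

The subdivision algebra \cite{root} is the abelianization of Kirillov's quasi-classical Yang-Baxter algebra. Rewriting the monomial of a graph $G$ by its relations produces a reduced form, whose terms describe a dissection of $\F_{\wt G}$. The paper \cite{M} has two main theorems about this process. The first says that a reduction order $\sigma$, or any order in a family $\F(\sigma)$, gives a regular flag triangulation whose interior faces come from the terms of the reduced form. The second says that a reduced form with all $x_{ij}$ set to $1$ equals $h(\C,\beta+1)$, for any unimodular triangulation $\C$ of $\F_{\wt G}$. We reprove them as Theorems \ref{tri} and \ref{thm-h}.

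In \cite{M} the first theorem is derived from the work of Danilov, Karzanov and Koshevoy \cite{DKK}, who showed that cliques of coherent routes form a regular triangulation. A case analysis then shows that the leaves of the reduction tree are cliques. The connection between the two constructions was developed further by M\'esz\'aros, Morales and Striker \cite{MMS}, and another proof that the cliques triangulate is given in \cite{GHY}. Our proof needs no second triangulation for comparison. Its new step is Lemma \ref{factor}: if the tree is grown in rounds, then a vertex of $\F_{\wt G}$ is written in the same way in every piece containing it. All the cuts of a round are therefore described by one function $\delta$ on the vertices, with values in $\{-1,0,1\}$. Adding a small multiple of $|\delta|$ to the heights gives regularity, and the signs of $\delta$ give flagness. The argument covers more orders than $\F(\sigma)$. In particular it applies to the canonical triangulation of \cite{trees}, whose regularity was left open there, see Corollary \ref{canonical}.

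The second theorem is deduced in \cite{M} from the first, from a formula for the $h$-polynomial of a ball in terms of its interior faces, and from the invariance of the leaf counts of reduction trees. We replace all three by one count of integer flows.

Our other ingredients are known, and we prove the forms we need. Lemma \ref{red} is the reduction lemma of Postnikov and Stanley; for it and for Lemma \ref{alt} see \cite{prod} and \cite[Section 2]{MS}. Perturbing a height function is the usual way to refine a regular subdivision \cite[Section 2.3]{DRS}. Lattice points are counted along reduction trees in \cite{root, MM}, and Grinberg \cite{G} uses generating series to prove a finer invariance of reduced forms, also obtained in \cite{MS}. The formula for the Ehrhart series in terms of a unimodular triangulation is classical \cite{St}.

Section \ref{sec:def} recalls flow polytopes, reductions and reduced forms. In Section \ref{sec:tri} we prove the triangulation theorem, and in Section \ref{sec:h} the theorem on $h$-polynomials. Either of these sections can be read without the other. Section \ref{sec:cor} records two consequences.

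\section{Definitions and two basic lemmas}
\label{sec:def}

\subsection{Flow polytopes and reductions.}
A graph is a loopless multigraph on $[n]$, with each edge directed towards its larger end. The \textbf{augmented graph} $\wt G$ has two more vertices $s,t$ and the additional edges $(s,i),(i,t)$ for $i\in[n]$. A \textbf{flow} on $\wt G$ is a vector $f\in\R_{\geq0}^{E(\wt G)}$ whose inflow equals its outflow at each $i\in[n]$. Its \textbf{size} is the outflow at $s$, and it is \textbf{positive} if all its coordinates are positive. The flows of size $1$ form the \textbf{flow polytope} $\F_{\wt G}$.

A \textbf{route} is a directed path from $s$ to $t$. We identify it with its indicator vector, and also with the path in $G$ left after removing $s$ and $t$. This path may be a single vertex. Any flow can be brought to zero by repeatedly subtracting the largest possible multiple of a route in its support. So $\F_{\wt G}$ is the convex hull of the routes. As they are $0/1$ vectors, the routes are exactly its vertices and exactly its lattice points.

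Every edge lies on a route, so the relative interior $\F_{\wt G}^\circ$ consists of the positive flows of size $1$. The $n+1$ defining equations are independent, and hence
\[
\dim\F_{\wt G}=d(G)-1,\qquad\text{where } d(G)=n+|E(G)|.
\]
A lattice simplex in $\F_{\wt G}$ is \textbf{unimodular} if each integer flow in the cone over it is an integer combination of its vertices.

\begin{definition}
A \textbf{reducible pair} of a graph $H$ is a pair $(a,b)$ of edges $a=(i,j)$, $b=(j,k)$. The \textbf{reduction} of this pair uses a new edge $c=(i,k)$ to form the three \textbf{children}
\[
H_1=H-b+c,\qquad H_2=H-a+c,\qquad H_3=H-a-b+c.
\]
A graph without reducible pairs is \textbf{alternating}. A \textbf{reduction tree} of $G$ is obtained by starting from $G$ and reducing until all leaves are alternating. A leaf $L$ is \textbf{full dimensional} if $|E(L)|=|E(G)|$.
\end{definition}

Reduction trees are finite, since $\sum_{(i,j)\in E(H)}(n-j+i)$ decreases from a graph to its children.

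\begin{lemma}\label{red}
For $m=1,2,3$ let $\pi_m:\R^{E(\wt{H_m})}\to\R^{E(\wt H)}$ be the linear map sending $c$ to $a+b$ and every other edge to itself. Then $\pi_m$ is injective, and it maps the flows on $\wt{H_m}$ onto the flows $f$ on $\wt H$ with
\[
f(a)\geq f(b),\qquad f(a)\leq f(b),\qquad f(a)=f(b),
\]
respectively. These bijections preserve size and match integer flows with integer flows. They match the positive flows on $\wt{H_m}$ with the positive flows on $\wt H$ satisfying $f(a)>f(b)$, $f(a)<f(b)$, $f(a)=f(b)$, respectively.
\end{lemma}

\begin{proof}
Replacing $c$ by $a+b$ does not change the net flow at any vertex. Give missing edges the value $0$. Then $f=\pi_m(g)$ means that $f(a)=g(a)+g(c)$, $f(b)=g(b)+g(c)$, and $f=g$ on all other edges. For $m=1,2,3$ the unique solution $(g(a),g(b),g(c))$ is
\[
\big(f(a)-f(b),\,0,\,f(b)\big),\qquad \big(0,\,f(b)-f(a),\,f(a)\big),\qquad \big(0,\,0,\,f(a)\big),
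\]
where the last requires $f(a)=f(b)$. Each assertion can be read from these formulas.
\end{proof}

\begin{lemma}\label{alt}
If $L$ is alternating, then $\F_{\wt L}$ is a unimodular simplex with $d(L)$ vertices.
\end{lemma}

\begin{proof}
The only paths in $L$ are its vertices and its edges. So $\F_{\wt L}$ has $d(L)$ vertices and dimension $d(L)-1$, and is a simplex. Write a flow $f$ as a combination of routes. The coefficient of an edge $e$ is $f(e)$. The coefficient of a vertex $i$ is $f(s,i)$ minus the values of $f$ on the edges of $L$ leaving $i$. These are integers if $f$ is an integer flow.
\end{proof}

Let $H$ be a node of a reduction tree of $G$. Composing the maps of Lemma \ref{red} gives an injective linear map $\pi_H:\R^{E(\wt H)}\to\R^{E(\wt G)}$. It sends distinct edges of $H$ to distinct paths of $G$. From now on \emph{we identify each edge of a node with its path in $G$}, so that the new edge $c$ is the concatenation $ab$. As in \cite{M}, the polytope corresponding to $H$ is
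\[
F_H=\pi_H(\F_{\wt H})\subseteq\F_{\wt G}.
\]
Its vertex set $V_H$ is also its set of lattice points. It consists of the paths of $G$ obtained by concatenating the edges of a path of $H$, one-vertex paths included. Applying Lemma \ref{red} at every internal node gives
\begin{equation}\label{cover}
\F_{\wt G}=\bigcup_L F_L,\qquad\qquad \F_{\wt G}^\circ=\bigsqcup_L F_L^\circ,
\end{equation}
where $L$ runs over the leaves.

\subsection{Reduced forms.}
The \textbf{subdivision algebra} is the commutative $\mathbb{Z}[\beta]$-algebra with generators $x_{ij}$, $1\leq i<j\leq n$, and relations
\[
x_{ij}x_{jk}=x_{ik}x_{ij}+x_{jk}x_{ik}+\beta x_{ik}\qquad(i<j<k).
\]
A \textbf{reduced form} of $\prod_{(i,j)\in E(G)}x_{ij}$ is a polynomial reached by substituting right sides for left sides for as long as possible. The three terms on the right are the three children of a reduction. Thus every reduced form is a sum over the leaves of some reduction tree $R$ of $G$, and setting all $x_{ij}=1$ in it gives
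\[
Q_R(\beta)=\sum_{L}\beta^{|E(G)|-|E(L)|}.
\]

\section{Triangulating in rounds}
\label{sec:tri}

In this section we introduce priority orders, check that they include the orders of \cite{M}, and prove that each of them triangulates $\F_{\wt G}$.

\subsection{Priority orders.}

\begin{definition}
Consider all pairs $(a,b)$ of paths of $G$, each with at least one edge, such that $a$ ends where $b$ begins. A \textbf{priority order} is any linear order $\prec$ on these pairs. The tree $R_G^\prec$ is obtained by reducing the least reducible pair of each non-alternating node.
\end{definition}

The family $\F(\sigma)$ of \cite{M} is described differently. At each vertex of $G$, list the incoming edges in some order and the outgoing edges in some order. In a given node, find the smallest vertex that has edges of both kinds, and reduce its first incoming edge $a$ with its first outgoing edge $b$. In each child, insert $ab$ just before $a$ in the outgoing list containing $a$ and just before $b$ in the incoming list containing $b$, and then remove the deleted edges. The order $\sigma$ itself is one choice of initial lists.

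\begin{lemma}\label{sigma}
The reduction tree of any order in $\F(\sigma)$ equals $R_G^\prec$ for some priority order $\prec$.
\end{lemma}

\begin{proof}
A vertex with no incoming edge, or with no outgoing edge, keeps this property under reductions. So along a branch the vertices are treated in increasing order. A reduction at $u$ creates and deletes only edges starting at or before $u$. Hence, when the turn of $v$ begins, its outgoing list is still that of $G$. During this turn no edge incident to $v$ is created.

Order the paths of $G$ ending at a given vertex recursively. The one-vertex path comes last, and for edges $e,e'$ of $G$ we put $Pe<P'e'$ if $e$ precedes $e'$ in the initial incoming list, or if $e=e'$ and $P<P'$. We claim that the incoming lists are always sorted by $<$. This holds at the root. Suppose that it has held so far and that $(a,b)$ is reduced at $v$. The paths with last edge $b$ form an interval of $<$ with maximum $b$. Any edge $a'b\neq b$ already present came from an earlier reduction $(a',b)$ at $v$. At that time $a$ was present and $a'$ was first, so $a'b<ab<b$. Thus $ab$ is inserted in its correct place, which proves the claim.

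Now compare pairs $(a,b)$ first by their common vertex, then by $a$ under $<$, and then by $b$ under any linear order extending the initial outgoing list. The pair chosen at each node is the least one.
\end{proof}

We recall the definition of regularity \cite[Chapter 2]{DRS}. Let $\omega:V_G\to\R$ be a height function. A \textbf{cell} of $\omega$ is the convex hull of a set $\{P\in V_G:\varphi(P)=\omega(P)\}$, where $\varphi$ is an affine function with $\varphi\leq\omega$ on $V_G$. The cells are the projections of the lower faces of the lifted polytope. So faces of cells are cells, and two cells meet in a common, possibly empty, face. A triangulation is \textbf{regular} if it consists of the cells of some $\omega$. It is \textbf{flag} if its minimal non-faces have two elements.

By Lemma \ref{sigma}, the next theorem contains the triangulation theorem of \cite{M}.

\begin{theorem}\label{tri}
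Let $\prec$ be a priority order. The simplices $F_L$, for the full dimensional leaves $L$ of $R_G^\prec$, are the maximal simplices of a regular, flag, unimodular triangulation of $\F_{\wt G}$. The map $L\mapsto F_L$ is a bijection from the set of all leaves to the set of simplices of this triangulation that do not lie in the boundary of $\F_{\wt G}$.
\end{theorem}

\subsection{One function for each round.}
We grow $R_G^\prec$ in rounds, starting from $\N_0=\{G\}$. In round $r$, let $(a_r,b_r)$ be the least pair that is reducible in at least one node of $\N_{r-1}$. Form $\N_r$ by replacing every node that contains both $a_r$ and $b_r$ with its three children, and keeping the other nodes. Each replaced node is reduced at its own least pair, so the process ends with the leaves of $R_G^\prec$.

We let the same rounds act on each path $P\in V_G$. Let $P^{(0)}$ be the factorization of $P$ into its edges. If $a_r$ and $b_r$ are both factors of $P^{(r-1)}$, then they are adjacent, and we obtain $P^{(r)}$ by merging them into the single factor $a_rb_r$. Otherwise $P^{(r)}=P^{(r-1)}$. (In data compression, merging by such a list of pairs is known as byte pair encoding.) Define $\delta_r:V_G\to\{-1,0,1\}$ by
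\[
\delta_r(P)=\big[a_r\text{ is a factor of }P^{(r-1)}\big]-\big[b_r\text{ is a factor of }P^{(r-1)}\big],
\]
where a bracket is $1$ if its statement holds and $0$ otherwise.

\begin{lemma}\label{factor}
Let $W$ be a path in a node $H\in\N_r$, and let $P\in V_H$ be the concatenation of its edges. Then $W=P^{(r)}$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being the definition. If $W$ uses an edge created in round $r$, replace that edge by $a_r,b_r$. The result is a path in the parent of $H$, so it is $P^{(r-1)}$, and merging gives back $W$. Otherwise $W$ is already a path in a node of $\N_{r-1}$, so $W=P^{(r-1)}$. No merge takes place in this case, because no node of $\N_r$ contains both $a_r$ and $b_r$.
\end{proof}

\begin{proposition}\label{rounds}
The following hold for every $r$.
\begin{enumerate}
\item[(a)] There is a height function $\omega$ such that $F_H$ is a cell of $\omega$ for all $H\in\N_r$.
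\item[(b)] A set $S\subseteq V_G$ lies in $V_H$ for some $H\in\N_r$ if and only if none of $\delta_1,\ldots,\delta_r$ takes both of the values $1$ and $-1$ on $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both statements hold for $r=0$, with $\omega=0$. Assume them for $r-1$, and write $a,b,\delta$ for $a_r,b_r,\delta_r$.

Let $H\in\N_{r-1}$. Since $\pi_H$ is injective, there is a linear function $\ell_H$ on $\R^{E(\wt G)}$ with $\ell_H(\pi_H(f))=f(a)-f(b)$, where an edge missing from $H$ has value $0$. Lemma \ref{factor} gives
\begin{equation}\label{linear}
\ell_H=\delta\quad\text{on }V_H.
\end{equation}
Let $V_H^{1}$, $V_H^{-1}$, $V_H^{0}$ be the subsets of $V_H$ on which $\delta\geq0$, $\delta\leq0$, $\delta=0$, respectively. If $H$ is reduced in round $r$, these are the vertex sets of its children, by \eqref{linear} and Lemma \ref{red}. If not, then $H$ lacks $b$ or $a$, so $V_H$ equals $V_H^1$ or $V_H^{-1}$. Therefore:
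\begin{itemize}
\item[$(*)$] The vertex set of each node of $\N_r$ is one of the sets $V_H^\kappa$, and each set $V_H^\kappa$ is contained in the vertex set of a node of $\N_r$.
\end{itemize}

By $(*)$, a set $S$ lies in the vertex set of a node of $\N_r$ exactly when it lies in $V_H$ for some $H\in\N_{r-1}$ and $\delta$ does not take both signs on $S$. This proves (b).

For (a), let $\omega$ be the height function for $\N_{r-1}$. For each $H\in\N_{r-1}$ choose an affine function $\varphi_H\leq\omega$ with equality exactly on $V_H$. Put $\omega'=\omega+\varepsilon|\delta|$. For $\kappa\in\{1,-1,0\}$ we have
\[
\omega'-(\varphi_H+\varepsilon\kappa\ell_H)=(\omega-\varphi_H)+\varepsilon(|\delta|-\kappa\ell_H).
\]
Take $\varepsilon>0$ so small that this is positive on $V_G\setminus V_H$, for each of the finitely many $H$ and $\kappa$. On $V_H$ it equals $\varepsilon(|\delta|-\kappa\delta)$ by \eqref{linear}, which is nonnegative and vanishes exactly on $V_H^\kappa$. So the convex hull of each $V_H^\kappa$ is a cell of $\omega'$, and (a) follows from $(*)$.
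\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
Apply Proposition \ref{rounds} after the last round. The polytopes $F_L$ are cells of one height function. They cover $\F_{\wt G}$ by \eqref{cover}, and they are unimodular simplices by Lemmas \ref{red} and \ref{alt}. Any nonempty cell has a relative interior point in some $F_L$, and so is a face of that $F_L$. Hence the $F_L$ and their faces form a regular unimodular triangulation.

By Proposition \ref{rounds}(b), every non-face contains two vertices on which some $\delta_r$ has opposite signs, and these two vertices already form a non-face. So the triangulation is flag.

The relative interiors of the simplices not lying in the boundary partition $\F_{\wt G}^\circ$. By \eqref{cover}, these simplices are therefore the $F_L$, each occurring once. Finally, $\dim F_L=d(L)-1$, so $F_L$ is maximal exactly when $L$ is full dimensional.
\end{proof}

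\begin{example}
Let $G$ have two edges $p,q$ from $1$ to $2$ and one edge $e$ from $2$ to $3$, with $(p,e)\prec(q,e)$. There are two rounds. Both functions vanish on the one-vertex paths, and their other values are
\[
\begin{array}{c|rrrrr}
 & p & q & e & pe & qe\\ \hline
\delta_1 & 1 & 0 & -1 & 0 & -1\\
\delta_2 & 0 & 1 & -1 & 0 & 0
\end{array}
\]
Here $\delta_2(pe)=0$ because $e$ is no longer a factor of $pe$ after the first round. The minimal non-faces are $\{p,e\}$, $\{p,qe\}$ and $\{q,e\}$. The full dimensional leaves are $\{p,q,pe\}$, $\{q,pe,qe\}$ and $\{e,pe,qe\}$. The other two leaves, $\{q,pe\}$ and $\{pe,qe\}$, are the walls between them.
\end{example}

\section{From reduced forms to $h$-polynomials}
\label{sec:h}

This section relies only on Lemmas \ref{red} and \ref{alt}, and the reduction tree is now arbitrary.

\begin{definition}
The \textbf{$h$-polynomial} of a simplicial complex $\C$ of dimension $d-1$ is
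\[
h(\C,z)=\sum_{S\in\C}z^{|S|}(1-z)^{d-|S|},
\]
where $S$ runs over the vertex sets of all faces, including the empty one.
\end{definition}

\begin{theorem}[\cite{M}]\label{thm-h}
For every reduction tree $R$ of $G$ and every unimodular triangulation $\C$ of $\F_{\wt G}$,
\[
Q_R(\beta)=h(\C,\beta+1).
\]
\end{theorem}

In the example above, $Q_R(\beta)=3+2\beta$ and $h(\C,z)=1+2z$.

\begin{proof}
For a graph $H$ let $\Ehr_H(z)=\sum_f z^{\operatorname{size}(f)}$, summed over the integer flows on $\wt H$, and put $h^*_H(z)=(1-z)^{d(H)}\Ehr_H(z)$. We compute $h^*_G$ in two ways.

Lemma \ref{red} gives $\Ehr_H=\Ehr_{H_1}+\Ehr_{H_2}-\Ehr_{H_3}$ for any reduction. Since $d(H_1)=d(H_2)=d(H)$ and $d(H_3)=d(H)-1$, this reads
\[
h^*_H=h^*_{H_1}+h^*_{H_2}+(z-1)\,h^*_{H_3}.
\]
For a leaf $L$, Lemma \ref{alt} gives $\Ehr_L=(1-z)^{-d(L)}$, that is, $h^*_L=1$. Expanding along $R$, we obtain
\begin{equation}\label{ehr}
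h^*_G(z)=Q_R(z-1).
\end{equation}

On the other hand, each flow on $\wt G$ is a combination, with positive coefficients, of the vertices of exactly one face of $\C$; the zero flow belongs to the empty face. The coefficients are unique and add up to the size. By unimodularity, they are integers exactly when the flow is an integer flow. Thus
\[
\Ehr_G(z)=\sum_{S\in\C}\Big(\frac{z}{1-z}\Big)^{|S|},
\]
which says that $h^*_G(z)=h(\C,z)$. Compare with \eqref{ehr} and set $z=\beta+1$.
\end{proof}

\section{Two consequences}
\label{sec:cor}

The formula of \cite{M} for the Ehrhart series appeared above as the intermediate step \eqref{ehr}. It yields the invariance and nonnegativity statements of that paper for the subdivision algebra.

\begin{corollary}
The polynomial $Q_R(\beta-1)$ depends only on $G$ and has nonnegative coefficients.
\end{corollary}

\begin{proof}
By \eqref{ehr} it equals $h^*_G(\beta)$. By a theorem of Stanley \cite{St}, the Ehrhart series of any lattice polytope of dimension $d-1$, multiplied by $(1-z)^d$, has nonnegative coefficients.
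\end{proof}

The \textbf{canonical triangulation} of \cite[Section 3]{trees} comes from another rule. At the smallest vertex with both incoming and outgoing edges, one reduces an incoming edge with the smallest initial vertex and an outgoing edge with the largest final vertex. It is shown in \cite{trees} that the result is a shellable triangulation which need not be among those of \cite{DKK}. To make the rule definite, we break ties between parallel edges by a fixed linear order on the paths of $G$.

\begin{corollary}\label{canonical}
For every such way of breaking ties, the canonical triangulation of $\F_{\wt G}$ is regular and flag.
\end{corollary}

\begin{proof}
Compare pairs $(a,b)$ by their common vertex, then by the initial vertex of $a$, then by the final vertex of $b$ in decreasing order, and then by $a$ and by $b$ in the tie-breaking order. This priority order selects the same pairs as the rule, so Theorem \ref{tri} applies.
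\end{proof}

\end{document}
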